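\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbf P}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\fq{\mathbf F_{q^2}}
\def\div{{\rm div}}

\begin{document}

\title[Plane maximal curves]{Plane maximal curves and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguglia, Korchm\'aros and Torres proved that, for $q=8$ or $q\ge 11$,
the degree $d$ of a non-singular plane $\fq$-maximal curve is $q+1$, or
$\lfloor (q+2)/2\rfloor$, or at most a certain number close to $2q/5$.
We give a short proof based on B\'ezout's theorem. It makes no use of
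St\"ohr--Voloch theory, it applies to every $q$, and it sharpens the
third alternative to $d\le (q+7)/3$. We also prove their maximality
criterion for Hurwitz curves without Weierstrass semigroups, by an
argument which covers all generalized Hurwitz curves with coprime
exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q$ be a power of a prime $p$. A non-singular, projective,
geometrically irreducible curve $\cX$ of genus $g$ over $\fq$ is called
$\fq$-maximal when it has $q^2+1+2gq$ rational points, the largest number
allowed by the Hasse--Weil bound. For an account of these curves see
\cite[Chapter 10]{hkt}. The basic example is the Hermitian curve $\cH$,
of affine equation
\begin{equation}\label{hermitian}
a^{q+1}+b^{q+1}+1=0\, .
\end{equation}
By \cite{rs}, it is the only $\fq$-maximal curve of genus $q(q-1)/2$.

On the Jacobian of a maximal curve, Frobenius acts as multiplication by
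$-q$. Thus, if $\Phi$ is the $\fq$-Frobenius morphism of $\cX$ and
$P_0\in\cX(\fq)$, then
\begin{equation}\label{fund}
qP+\Phi(P)\sim (q+1)P_0\qquad
\text{for every $P\in\cX(\overline{\mathbf F}_{q^2})$}\, ;
\end{equation}
see \cite[Cor. 1.2]{fgt}.

This note concerns maximal curves which are non-singular plane curves of
degree $d\ge 3$. Aguglia, Korchm\'aros and Torres \cite[Thm. 2.12]{akt}
showed that, for $q=8$ or $q\ge 11$, a degree $d<q+1$ either equals
$\lfloor (q+2)/2\rfloor$ or is at most an explicit number
$d_5(q)\approx 2q/5$. They apply the St\"ohr--Voloch method \cite{sv}
first to lines and then to conics. To control the order sequences, they
rely on a gap theorem for the genus, on several theorems about
non-classical and Frobenius non-classical curves, and on a case analysis
in $p$ and $q$.

In Section \ref{s2} we prove that, for every $q$,
$$
d=q+1\, ,\qquad d=\lfloor (q+2)/2\rfloor\, ,\qquad\text{or}\qquad
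d\le (q+7)/3\, ;
$$
see Theorem \ref{main}. The bounds of \cite{akt} are recovered in
Corollaries \ref{half} and \ref{aktbound}. Maximality enters only through
(\ref{fund}), and the remaining tools are textbook geometry. The idea is
to cut out $|(q+1)P_0|$ by plane curves of least degree $s$. Two general
such curves meet at least $sd-(q+1)$ times on $\cX$ and at least three
times off $\cX$, and B\'ezout's theorem leaves only the degrees listed.

This use of B\'ezout's theorem is a known device in the theory of linear
series on plane curves, which goes back to M.~Noether; see
\cite{h2}, \cite{gr}, \cite{ck}. The closest argument we know is that of
Coppens and Kato \cite[Sec. 1]{ck}. It starts as our proof of Proposition
\ref{plane} does, and then applies Hartshorne's form of Noether's theorem
to a general curve of the system. We count points on a surface instead.
Ma and Wang \cite[Sec. 20.1]{mw} also combine forms of small degree with
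B\'ezout's theorem, to bound degrees of maps from plane curves. For
$d=(q+1)/2$, the series $|(q+1)P_0|$ was identified with the series of
conics in \cite{chkt}. Much deeper results on maximal curves of large
genus, plane or not, have recently been obtained in \cite{mw} and
\cite{t} from surfaces of small degree through the curve. We do not use
them.

Section \ref{s3} contains a new proof of the other main result of
\cite{akt}, the criterion for a Hurwitz curve to be maximal. The
necessity of the criterion is derived there from the computation of a
Weierstrass semigroup; here it comes from counting the zeros of one
function. In Section \ref{s4} the same argument is applied to generalized
Hurwitz curves, without the primality hypothesis of
\cite[Thm. 4.5]{akt}. Related criteria are found in \cite{tt}, \cite{nie}
and \cite{daw}, and in these two sections we claim only the proof of
necessity as our own.

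Points, divisors and functions are taken over
$\overline{\mathbf F}_{q^2}$. Results of \cite{akt} are numbered as in the
arXiv version.

\section{The possible degrees of a plane maximal curve}\label{s2}

We show that a maximal curve has an embedding of degree $q+1$, and that
a plane curve has very few embeddings of small degree. The first fact is
due to Korchm\'aros and Torres \cite[Thm. 2.5]{kt}. Since their proof uses
St\"ohr--Voloch orders, we give a direct one. The section $\sigma$ below
plays the role of their relation $\sum z_i^qf_i=0$.

\begin{lemma}\label{ample}
On an $\fq$-maximal curve $\cX$, the divisor $D=(q+1)P_0$ is very ample.
\end{lemma}

\begin{proof}
The morphism $\Phi$ is purely inseparable of degree $q^2$, hence
bijective. No point lies in all the divisors (\ref{fund}), so a basis
$f_0,\ldots,f_N$ of $H^0(\cO(D))$ defines a morphism $\pi:\cX\to\P^N$.

Let $\Delta$ be the diagonal of $\cX\times\cX$ and let
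$\Gamma=\{(P,\Phi(P))\}$. By (\ref{fund}), the restriction of
$q\Delta+\Gamma$ to each $\{P\}\times\cX$ is equivalent to $D$. A line
bundle which is trivial on each $\{P\}\times\cX$ comes from the first
factor (the seesaw theorem, \cite[\S5]{mum}). Hence
$\cO(q\Delta+\Gamma)\cong\cM\boxtimes\cO(D)$ for a line bundle $\cM$ on
$\cX$, and $q\Delta+\Gamma$ is the zero divisor of a section
$$
\sigma=\sum_i z_i\otimes f_i\, ,\qquad z_i\in H^0(\cM)\, .
$$
Up to a scalar, the restriction of $\sigma$ to $\cX\times\{Q\}$ depends
only on $\pi(Q)$. Its zero divisor is $qQ+q^2\Phi^{-1}(Q)$, which
determines $Q$. So $\pi$ is injective.

Now let $t$ be a local parameter at $Q$ on the second factor, and
trivialize $\cO(D)$ near $Q$ by one of the $f_i$. Near
$(\Phi^{-1}(Q),Q)$ we have $\sigma=w\delta^q\gamma$, where $w$ is a unit,
$\delta$ is a local equation of $\Delta$ (possibly a unit), and
$\gamma(P,P')=t(P')-t(\Phi(P))$. Therefore
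$$
\sum_i z_i\otimes\frac{df_i}{dt}=\frac{\partial\sigma}{\partial t}
=\delta^q\Bigl(w+\gamma\,\frac{\partial w}{\partial t}\Bigr)\, .
$$
The last factor is a unit, so this does not vanish identically on
$\cX\times\{Q\}$. Hence some $df_i/dt$ is non-zero at $Q$, and $\pi$ is
an embedding.
\end{proof}

In the next two statements, $\cX$ is any non-singular plane curve of
degree $d\ge 4$ and genus $g=(d-1)(d-2)/2$. Let $H$ be a line section,
and write $F\cdot\cX$ for the divisor cut out by a form $F$. Recall that
the forms of degree $s$ cut out the complete series $|sH|$, and that
$K=(d-3)H$ is a canonical divisor.

\begin{lemma}\label{quadric}
The curve $\cX$ cannot be embedded in an irreducible quadric surface.
\end{lemma}

\begin{proof}
First, every non-constant map $\cX\to\P^1$ has degree at least $d-1$, as
is well known. Indeed, let $Z=P_1+\cdots+P_k$ with $k\le d-2$. For
$0\le i<k$, take a general line through each of $P_1,\ldots,P_i$ and
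$d-3-i$ further general lines. They cut out a canonical divisor which
contains $P_1+\cdots+P_i$ but not $P_1+\cdots+P_{i+1}$. So
$h^0(K-Z)=g-k$, and $h^0(Z)=1$ by Riemann--Roch.

A non-singular curve of type $(a,b)$, $a\le b$, on a non-singular quadric
has genus $(a-1)(b-1)$. One of degree $2a$ or $2a+1$ on a quadric cone
has genus $(a-1)^2$ or $a(a-1)$; see \cite[Remark IV.6.4.1]{h}. In each
case a ruling of the quadric gives a map of degree $a$ to $\P^1$. For
$\cX$ this would mean $g\ge (a-1)^2\ge (d-2)^2$, which is false for
$d\ge 4$.
\end{proof}

\begin{proposition}\label{plane}
Let $D$ be a very ample divisor on $\cX$ of degree $n\le 3d-7$. Then
$n\in\{d,\,2d-1,\,2d\}$.
\end{proposition}

\begin{proof}
Let $\pi:\cX\to\P^N$ be the embedding given by $|D|$. As $g>0$, we have
$N\ge2$. If $N=2$, the genus formula gives $n=d$. Let $N\ge 3$. By
Riemann--Roch,
$$
h^0(K-D)=N+g-n\ge g-3d+10=\frac{(d-4)(d-5)}{2}+1>0\, .
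$$
So the least integer $s$ such that $sH-D$ is equivalent to a divisor
$E\ge 0$ satisfies $1\le s\le d-3$. Let $V$ be the space of forms $F$ of
degree $s$ with $F\cdot\cX\ge E$, so that the divisors $F\cdot\cX-E$ make
up $|D|$.

The forms in $V$ have no common factor $C$ of degree $c>0$. Otherwise
$C\cdot\cX\le E$, because $|D|$ has no base points, and then
$(s-c)H-D\sim E-C\cdot\cX\ge 0$ contradicts the choice of $s$.

The space $V$ defines a rational map $\varphi:\P^2\dashrightarrow\P^N$
which restricts to $\pi$ on $\cX$. The closure $S$ of its image is
irreducible and contains $\pi(\cX)$. It is a surface, since $\P^2$ cannot
dominate a curve of positive genus. It is not a plane since $N\ge 3$, and
it is not a quadric by Lemma \ref{quadric}. Hence $\deg S\ge 3$.

Let $F,G$ be general members of $V$; they are coprime. They correspond to
two general hyperplanes of $\P^N$, which meet $S$ in $\deg S$ distinct
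common points. These points lie in $\varphi(\P^2\setminus\cX)$, because
this set contains a dense open subset of $S$. So $F$ and $G$ have at least
three common zeros off $\cX$. At a point $P\in\cX$, their intersection
multiplicity is
$$
\dim\cO_{\P^2,P}/(F,G)\ge\dim\cO_{\cX,P}/(F,G)\ge v_P(E)\, .
$$
B\'ezout's theorem now gives
\begin{equation}\label{bezout}
s^2\ge\deg E+3=sd-n+3\, .
\end{equation}
In particular $s\ne 1$. If $3\le s\le d-3$, then
$n\ge s(d-s)+3\ge 3d-6$, contrary to the hypothesis. Thus $s=2$, and
(\ref{bezout}) shows that $2d-n=\deg E$ is $0$ or $1$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge 3$ be the degree of a non-singular plane $\fq$-maximal curve.
Then
$$
d=q+1\, ,\qquad d=\lfloor (q+2)/2\rfloor\, ,\qquad\text{or}\qquad
d\le (q+7)/3\, .
$$
\end{theorem}

\begin{proof}
If $d>(q+7)/3$, then $d\ge 4$ and $q+1\le 3d-7$. By Lemma \ref{ample} and
Proposition \ref{plane}, $q+1$ equals $d$, $2d-1$ or $2d$.
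\end{proof}

It remains to check that Theorem \ref{main} contains the two bounds of
\cite{akt}. We keep its notation.

\begin{corollary}[{\cite[Cor. 2.3]{akt}}]\label{half}
Either $d=q+1$, or $d\le\lfloor (q+2)/2\rfloor$, or $(q,d)$ is $(3,3)$ or
$(5,4)$.
\end{corollary}

\begin{proof}
For $q\ge 8$ we have $(q+7)/3\le (q+2)/2$. For $q=2,3,4,5,7$, the integer
part of $(q+7)/3$ is $3,3,3,4,4$ respectively.
\end{proof}

The number $d_5(q)$, which is written with radicals in \cite{akt}, is the
larger root of
$$
R_\nu(x):=(5q-6-\nu)\,x(x-3)-2(q^2+5)\,x+5(q+1)^2\, ,
$$
where $\nu=4$ if $q=p$, and $\nu=q/p$ otherwise.

\begin{corollary}[{\cite[Thm. 2.12]{akt}}]\label{aktbound}
Let $q=8$ or $q\ge 11$, and let $d<q+1$. Then $d\le d_5(q)$ or
$d=\lfloor (q+2)/2\rfloor$.
\end{corollary}

\begin{proof}
For these $q$ we have $4\le\nu<5q-6$. So if $x\ge 3$ and $R_4(x)<0$, then
$R_\nu(x)<0$ and $x<d_5(q)$. Suppose that $d\ne\lfloor (q+2)/2\rfloor$,
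so that $d\le (q+7)/3$. For $q\ge 16$ it suffices to note that
$$
9R_4\bigl((q+7)/3\bigr)=-q\bigl((q-9)^2-21\bigr)-25<0\, .
$$
For $q=8,11,13$ we have $d\le 4,5,6$ respectively, and $R_4$ takes the
values $-27,-90,-118$ at these bounds.
\end{proof}

\begin{remark}\label{sharp}
A curve which is the image of an $\fq$-maximal curve under a non-constant
$\fq$-morphism is $\fq$-maximal \cite[Prop. 6]{lachaud}. This applies to
the Fermat curves of degree dividing $q+1$, which are images of $\cH$.
So the degree $(q+1)/2$ occurs for odd $q$, and the degree $(q+1)/3$
occurs for $q\equiv 2\pmod 3$. In particular, the coefficient $1/3$ in
Theorem \ref{main} cannot be lowered.
\end{remark}

\section{Maximality of Hurwitz curves}\label{s3}

Let $n\ge 1$, and assume that $p$ does not divide $m:=n^2-n+1$. The
Hurwitz curve $\cX_n$ is the non-singular plane curve
$X^nY+Y^nZ+Z^nX=0$.

\begin{theorem}[{\cite[Thm. 3.1]{akt}}]\label{hurwitz}
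A necessary and sufficient condition for $\cX_n$ to be $\fq$-maximal is
that $m$ divide $q+1$.
\end{theorem}

Necessity rests on the following observation, in which $m$ may be any
positive integer prime to $p$.

\begin{lemma}\label{unit}
Let $Q_0,Q_1,Q_2$ be distinct $\fq$-rational points of an $\fq$-maximal
curve. Suppose that there are functions $u,v$ with
\begin{equation}\label{uv}
u+v+1=0\, ,\qquad \div(u)=m(Q_2-Q_1)\, ,\qquad \div(v)=m(Q_0-Q_1)\, .
\end{equation}
Then $m$ divides $q+1$.
\end{lemma}

\begin{proof}
Put $k=\gcd(m,q+1)$ and $r=m/k$. By (\ref{fund}) and (\ref{uv}), the
divisor $k(Q_0-Q_1)$ is principal. Hence $v=h^r$ for a non-constant
function $h$, and $u=-(h^r+1)$. The function $h$ takes every value, and
$T^r+1$ has $r$ distinct roots. So $u$ has at least $r$ distinct zeros.
Its only zero is $Q_2$, whence $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hurwitz}]
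Let $Q_0=(1:0:0)$, $Q_1=(0:1:0)$, $Q_2=(0:0:1)$, and put $x=X/Z$,
$y=Y/Z$. The lines $X=0$, $Y=0$, $Z=0$ cut out $nQ_2+Q_1$, $nQ_0+Q_2$,
$nQ_1+Q_0$. Hence $u=x^{n-1}y$ and $v=y^n/x$ satisfy (\ref{uv}), and
Lemma \ref{unit} gives necessity.

For sufficiency we follow \cite{akt}, using the covering of Carbonne and
Henocq \cite{ch}. Let $q+1=me$. With $a,b$ as in (\ref{hermitian}), the
substitution $x=(a^nb^{-1})^e$, $y=(ab^{n-1})^e$ gives $u=a^{q+1}$ and
$v=b^{q+1}$. It therefore defines a non-constant $\fq$-morphism
$\cH\to\cX_n$, and $\cX_n$ is maximal by the result quoted in Remark
\ref{sharp}.
\end{proof}

\section{The case of generalized Hurwitz curves}\label{s4}

Let $n\ge\ell\ge 1$ be coprime, assume that $p$ does not divide
$m:=n^2-n\ell+\ell^2$, and consider the plane curve
$$
X^nY^\ell+Y^nZ^\ell+Z^nX^\ell=0\, .
$$
It meets the coordinate triangle only in the vertices. It is non-singular
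elsewhere: at a singular point its three monomials $A,B,C$ satisfy
$nA+\ell C=\ell A+nB=A+B+C=0$, a linear system of determinant $m$. At each
vertex it has a local equation $y^n+x^\ell\cdot(\text{unit})=0$, hence a
single branch. So the curve is geometrically irreducible, and its
non-singular model $\cX_{n,\ell}$ has exactly one point over each vertex.
These points are $\fq$-rational; we name them $Q_0,Q_1,Q_2$ in the same
order as before.

\begin{theorem}\label{general}
A necessary and sufficient condition for $\cX_{n,\ell}$ to be
$\fq$-maximal is that $m$ divide $q+1$.
\end{theorem}

\begin{proof}
The coordinate lines now cut out $nQ_2+\ell Q_1$, $nQ_0+\ell Q_2$,
$nQ_1+\ell Q_0$. Hence $u=x^{n-\ell}y^\ell$ and $v=y^n/x^\ell$ satisfy
(\ref{uv}), and Lemma \ref{unit} gives necessity. If $q+1=me$, then as in
\cite[Lemma 4.1]{akt} the substitution $x=(a^nb^{-\ell})^e$,
$y=(a^\ell b^{n-\ell})^e$ gives $u=a^{q+1}$ and $v=b^{q+1}$. So
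$\cX_{n,\ell}$ is an image of $\cH$ over $\fq$, and it is maximal.
\end{proof}

\begin{remark}
For prime $m$ this is \cite[Thm. 4.5]{akt}. In the arXiv version of that
paper, $m$ and $q+1$ are interchanged by a misprint in the congruence
(4.1).
\end{remark}

\end{document}
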